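\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the existence of a normalized mountain pass solution\\
for the Sobolev critical Schr\"odinger equation on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Pierotti, Verzini and Yu on a second positive solution of $-\Delta u=\lambda u+u^{2^*-1}$ in $H^1_0(\Omega)$ with prescribed $L^2$ norm. The proof works at one fixed mass and treats all dimensions $N\ge3$ alike. It uses no monotonicity trick, Pohozaev identity, Morse index, blow-up analysis or asymptotic expansion of bubbles. It applies to every bounded domain and to every mass below an explicit threshold.
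\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded connected open set with first Dirichlet eigenvalue $\lambda_1$, and let $p=2N/(N-2)$. Given $\rho>0$, we look for weak solutions $(u,\lambda)$ of
\begin{equation}\label{P}
-\Delta u=\lambda u+u^{p-1},\qquad u>0,\qquad
u\in M:=\{u\in H^1_0(\Omega):\|u\|_2=\rho\}.
\end{equation}
Write
\[
A(u)=\int|\nabla u|^2,\qquad B(u)=\int|u|^p,\qquad
E=\frac A2-\frac Bp,\qquad Q(u)=\frac{A(u)}{\|u\|_p^2}.
\]
The solutions of \eqref{P} are the positive critical points of $E$ on $M$. Let $S$ be the best Sobolev constant, and put
\[
K=S^{N/2},\qquad \rho^*=\Big(\frac{2K}{N\lambda_1}\Big)^{1/2}.
\]

\begin{theorem}
Let $0<\rho\le\rho^*$.
\begin{enumerate}
\item[(a)] The infimum $m=\inf\{E(u):u\in M,\ A(u)\le K\}$ is attained by a solution $u_0$ of \eqref{P}, which is a local minimizer of $E$ on $M$. Moreover $0<m<K/N$.
\item[(b)] Problem \eqref{P} has a second solution, with $\lambda\ge0$, whose energy is the mountain pass level
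\[
c=\inf_{\gamma\in\Gamma}\max_{[0,1]}E\circ\gamma,\qquad
\Gamma=\{\gamma\in C([0,1],M):\gamma(0)=u_0,\ E(\gamma(1))<0\}.
\]
Moreover $K/N\le c<m+K/N$.
\item[(c)] The level $c$ is unchanged if $\gamma(1)$ is prescribed to be any nonnegative function in $M$ of negative energy. If $0\le\phi\in H^1_0(\Omega)$ is fixed with $\|\phi\|_2=1$, then for small $\rho$ one may also replace the initial point $u_0$ by $\rho\phi$.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
The local minimizer is due to Noris, Tavares and Verzini \cite{NTV}. The main results of Pierotti, Verzini and Yu \cite[Theorems 1.2 and 1.3]{PVY} concern the second solution. They assume that $\Omega$ is smooth and, if $N=3$, that it contains a ball whose first eigenvalue is less than $\frac43\lambda_1$. For some $\rho^{**}\le\rho^*$, they obtain a mountain pass solution
\begin{itemize}
\item for $\rho$ in a set $Q_0\subset(0,\rho^{**})$ that has positive measure in every neighbourhood of $0$, and for increasing limits of such $\rho$ (and a second solution for all positive $\rho\in\overline{Q_0}$);
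\item for all $\rho\in(0,\rho^{**})$ if $\Omega$ is star-shaped.
\end{itemize}
Their proof uses a quantitative form of Struwe's monotonicity trick, an estimate for the derivative of the level with respect to the mass, separate bubble expansions for $N=3$, $N=4$ and $N\ge5$, and Struwe's global compactness theorem. The star-shaped case also uses the Pohozaev identity.

Song and Zou \cite{SZ} treated smooth star-shaped domains, with an explicit bound on the mass and without the extra condition for $N=3$. They also combine the monotonicity trick with the Pohozaev identity, as does the recent paper \cite{JZ} on combined nonlinearities. Chang, Liu and Yan \cite{CLY} obtained all sufficiently small masses on every smooth bounded domain, answering the question in \cite[Remark 1.8]{PVY}. In the version of their preprint that we consulted, they construct subcritical solutions by the monotonicity trick with Morse index bounds, and pass to the critical exponent by a blow-up analysis and a profile decomposition.

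\paragraph{What is new.}
The Theorem contains both theorems of \cite{PVY}, with $Q_0=(0,\rho^{**})$ and $\rho^{**}=\rho^*$. Part (c) is not needed for existence. It shows that for small $\rho$ our level is exactly the one defined in \cite[Section 3]{PVY}, once their rescaling is undone. The Theorem also contains the existence theorem of \cite{CLY}. As far as we know, the range $(0,\rho^*]$ on general domains and the absence of any boundary regularity are new.

The main contribution is the proof, in which neither the mass nor the equation is perturbed. It rests on two observations.
\begin{enumerate}
\item If a bubble is glued to $u_0$ by a pointwise maximum instead of a sum, the strict bound $c<m+K/N$ follows from an exact identity (Lemma \ref{level}).
\item Every point of $M$ can be joined to a point of negative energy with an arbitrarily small increase of $Q$ (Lemma \ref{descent}). So we may cut an almost optimal path where it first meets $\{A=B\}$ and finish it in this way. Palais--Smale sequences near such paths satisfy $A\le Nc+o(1)$, which is enough for compactness.
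\end{enumerate}

The computation behind Lemma \ref{descent} is Hersch's centre of mass trick \cite{H}, in the form used by Frank and Lieb \cite{FL} to identify the Sobolev optimizers. We apply it to almost minimizers in one component of a sublevel set. Bounds of the form $c<m+K/N$ appear in \cite{JL,WW,SZ}. The localization of Palais--Smale sequences near chosen paths is classical \cite{G}, as is the final compactness argument \cite{BN,BL}.

\section{Standard facts}

Functions in $H^1_0(\Omega)$ are extended by zero, and $A,B,E$ are defined on all of $D^{1,2}(\R^N)$. Besides Rellich's theorem, we use the following textbook facts; see \cite{W,LL}.

\begin{enumerate}
\item[(F1)] \emph{Sobolev inequality and Aubin--Talenti bubbles.} We have $A\ge SB^{2/p}$ on $D^{1,2}(\R^N)$. For $y\in\R^N$ and $\mu>0$, the function
\[
U_{y,\mu}(x)=\bigg(\frac{\sqrt{N(N-2)}\,\mu}{\mu^2+|x-y|^2}\bigg)^{(N-2)/2}
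\]
satisfies $A(U_{y,\mu})=B(U_{y,\mu})=K$.

\item[(F2)] \emph{Brezis--Lieb lemma.} If $u_n\rightharpoonup u$ in $H^1_0(\Omega)$ and $u_n\to u$ a.e., then $B(u_n)=B(u)+B(u_n-u)+o(1)$. The same splitting holds for $A$, and hence for $E$.

\item[(F3)] \emph{Deformation lemma} \cite[Proposition 5.12 and Lemma 5.15]{W}. Let $c\in\R$, $\eps>0$ and $P\subset M\cap\{E\le c+\eps\}$. Suppose that
$\min_{\lambda\in\R}\|E'(u)-\lambda u\|_{H^{-1}}\ge8\sqrt\eps$
for all $u\in M$ with $|E(u)-c|\le2\eps$ and $\dist_{H^1_0}(u,P)\le2\sqrt\eps$. Then there is a continuous map $M\to M$ that fixes every point with $E<c-2\eps$ and sends $P$ into $\{E\le c-\eps\}$.

\item[(F4)] The map $u\mapsto|u|$ is continuous in $H^1$, for real or complex $u$. One has $|\nabla|u||\le|\nabla u|$ a.e., with equality for real $u$.

\item[(F5)] A nonzero, nonnegative, weakly superharmonic function on $\Omega$ has a positive lower bound on each compact subset of $\Omega$.
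\end{enumerate}

Since $\frac1N+\frac1p=\frac12$, we have
\begin{equation}\label{id}
E=\frac AN+\frac{A-B}p .
\end{equation}
If $B>A$, then $B>A\ge SB^{2/p}$ gives first $B>K$ and then $A>K$. Therefore
\begin{equation}\label{small}
\min\{A,B\}\le K\quad\Longrightarrow\quad B\le A\quad\Longrightarrow\quad E\ge A/N .
\end{equation}
Finally, $E(u)=f_{Q(u)}(\|u\|_p)$, where $f_q(s)=\frac q2s^2-\frac1ps^p$ for $s\ge0$. The function $f_q$ tends to $-\infty$ as $s\to\infty$, and
\begin{equation}\label{f}
\max f_q=\frac1Nq^{N/2},\quad\text{attained only where } s^p=q^{N/2}.
\end{equation}

\section{The local minimizer and the mountain pass level}

\begin{proof}[Proof of (a)]
A first eigenfunction in $M$ has $A=\lambda_1\rho^2\le2K/N<K$ and $E<A/2$. Thus $m<K/N$. By \eqref{small}, $m\ge\lambda_1\rho^2/N>0$.

Take a minimizing sequence $u_n\ge0$ that converges weakly, in $L^2$ and a.e.\ to some $u_0$. Then $u_0\in M$ and $0<A(u_0)\le K$. By (F2), $A(u_n-u_0)\le K$ for large $n$, so $E(u_n-u_0)\ge0$ by \eqref{small}. By (F2) again, $E(u_0)\le m$. Hence $u_0$ is a minimizer, and \eqref{small} gives
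\begin{equation}\label{u0}
B(u_0)\le A(u_0)\le Nm<K .
\end{equation}
So $u_0$ is a local minimizer on $M$. It solves the equation with $\lambda\rho^2=A(u_0)-B(u_0)\ge0$, and it is positive by (F5).
\end{proof}

\begin{lemma}\label{level}
The class $\Gamma$ is nonempty, and $K/N\le c<m+K/N$.
\end{lemma}

\begin{proof}
By \eqref{small} and \eqref{u0}, every path in $\Gamma$ crosses $\{A=K\}$, where $E\ge K/N$. This gives the lower bound.

After a translation, (F5) gives a ball $D=\{|x|<r\}\Subset\Omega$ on which $u_0\ge b>0$. Fix $T>0$ such that $m+Kf_1(s)<0$ for all $s\ge T/2$. As $\mu\to0$, the bubble $U_{0,\mu}$ tends to $0$ uniformly and in $L^p$ outside any neighbourhood of the origin. Since it is bounded in $L^p$, H\"older's inequality shows that it also tends to $0$ in $L^2(D)$. So we can fix $U=U_{0,\mu}$ with
\[
TU\le b\ \text{ for }|x|\ge r/2,\qquad
\|TU\|_{L^2(D)}\le\rho,\qquad
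B(u_0)+\int_{\R^N\setminus D}(TU)^p\le K .
\]
For $0\le t\le T$ define
\[
(w_t,z_t)=
\begin{cases}
\big(\max\{u_0,tU\},\ \min\{u_0,tU\}\big)&\text{in }D,\\
(u_0,\ tU)&\text{in }\R^N\setminus D .
\end{cases}
\]
The two formulas agree for $r/2\le|x|<r$. Hence $z_t\in D^{1,2}(\R^N)$, and $t\mapsto w_t$ is a continuous path in $H^1_0(\Omega)$ starting at $u_0$. Our choice of $U$ also gives $B(z_t)\le K$ and $\theta_t:=\rho/\|w_t\|_2\in[\frac12,1]$.

At almost every point, the pair $(w_t,z_t)$ equals $(u_0,tU)$ up to order, and so do the gradients. Therefore
\[
E(\theta_tw_t)+E(\theta_tz_t)=E(\theta_tu_0)+E(\theta_ttU).
\]
Here $E(\theta_tu_0)\le E(u_0)=m$, because $B(u_0)\le A(u_0)$ and $\theta_t\le1$. For $t>0$ we have $z_t\ne0$, so $E(\theta_tz_t)>0$ by \eqref{small}. Thus
\[
E(\theta_tw_t)<m+Kf_1(\theta_tt)\le m+K/N\qquad(0<t\le T).
\]
The path $t\mapsto\theta_tw_t$ lies in $M$ and starts at $u_0$. It ends at negative energy because $\theta_TT\ge T/2$. The maximum of $E$ along it is attained, so it is less than $m+K/N$.
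\end{proof}

\section{Descending the Sobolev quotient}

\begin{lemma}[Hersch's trick]\label{hersch}
Let $u\in C_c^\infty(\Omega)$ with $\|u\|_p=1$. There are smooth functions $\xi_1,\dots,\xi_{N+1}$ on $\R^N$ such that
\[
\sum_i\xi_i^2=1,\qquad \int\xi_i|u|^p=0\ \text{ for all }i,\qquad
\sum_iA(\xi_iu)\le A(u)+(p-2)S .
\]
\end{lemma}

\begin{proof}
For $y\in\R^N$ and $\mu>0$, consider the inverse stereographic projection
\[
\xi(x)=\frac{\big(2\mu(x-y),\ \mu^2-|x-y|^2\big)}{\mu^2+|x-y|^2}\in\R^{N+1}.
\]
It satisfies $\sum_i\xi_i^2=1$, hence $\sum_i\xi_i\nabla\xi_i=0$, and
\[
\sum_i|\nabla\xi_i|^2=\frac{4N\mu^2}{(\mu^2+|x-y|^2)^2}=(p-2)U_{y,\mu}^{p-2}.
\]
By H\"older's inequality and $\|U_{y,\mu}\|_p^{p-2}=K^{2/N}=S$,
\[
\sum_iA(\xi_iu)=A(u)+(p-2)\int U_{y,\mu}^{p-2}u^2\le A(u)+(p-2)S .
\]

It remains to choose $(y,\mu)$. We use the usual variational description of the conformal barycentre (cf.\ \cite{DE}). The function
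\[
\Phi(y,\mu)=\int\log\Big(\mu+\frac{|x-y|^2}\mu\Big)|u(x)|^p\,dx
\quad\text{satisfies}\quad
\int\xi|u|^p=\mu\,(-\nabla_y\Phi,\ \partial_\mu\Phi),
\]
so it suffices to show that $\Phi$ has a minimum. Put $L(y)=\int\log|x-y|\,|u(x)|^p\,dx$. Since $u$ is bounded and compactly supported, $L$ is bounded below and tends to $+\infty$ as $|y|\to\infty$. From $\mu+d^2/\mu\ge\max\{\mu,d,d^2/\mu\}$ we get
\[
\Phi(y,\mu)\ge\max\{\log\mu,\ L(y),\ 2L(y)-\log\mu\}.
\]
Hence the sublevel sets of $\Phi$ in $\R^N\times(0,\infty)$ are compact.
\end{proof}

\begin{lemma}\label{descent}
Let $v\in M$ and $q>Q(v)$. The path component of $v$ in $M\cap\{Q<q\}$ contains a sequence $v_n$ with $Q(v_n)\to S$ and $\|v_n\|_p\to\infty$. In particular $E(v_n)\to-\infty$.
\end{lemma}

\begin{proof}
Put $a(u)=A(u)+\delta\|u\|_2^2$ and $R(u)=a(u)/\|u\|_p^2$, with $\delta>0$ so small that $R(v)<q$. Let $\mathcal C$ be the path component of $v$ in $\{u\in H^1_0(\Omega)\setminus\{0\}:R(u)<q\}$, and let $\sigma=\inf_{\mathcal C}R<q$. The set $\mathcal C$ is an open cone. So there are $u_n\in\mathcal C\cap C_c^\infty(\Omega)$ with $\|u_n\|_p=1$ and $a(u_n)\to\sigma$. We claim that $\sigma\le S$.

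Let $\xi_i$, depending on $n$, be given by Lemma \ref{hersch} for $u_n$. Since $\sum_i\|\xi_iu_n\|_2^2=\|u_n\|_2^2$,
\begin{equation}\label{sum}
\sum_ia(\xi_iu_n)\le a(u_n)+(p-2)S .
\end{equation}
In particular, for $|t|<1$ the triangle inequality gives
\[
R\big((1+t\xi_i)u_n\big)^{1/2}\le\frac{a(u_n)^{1/2}+C|t|}{1-|t|},
\]
with $C$ independent of $n$. As $\sup_na(u_n)<q$, there is $t_0\in(0,\frac12)$, independent of $n$, such that the segment $\{(1+t\xi_i)u_n:|t|\le t_0\}$ lies in $\{R<q\}$, and hence in $\mathcal C$. On this segment, Taylor's formula and $\int\xi_i|u_n|^p=0$ give
\[
a\big((1+t\xi_i)u_n\big)\ge\sigma\Big(\int(1+t\xi_i)^p|u_n|^p\Big)^{2/p}
=\sigma\Big(1+(p-1)t^2\int\xi_i^2|u_n|^p\Big)+O(|t|^3).
\]
The remainder is uniform in $n$, because $|\xi_i|\le1$ and $\int|u_n|^p=1$. Averaging over $\pm t$ turns the left side into $a(u_n)+t^2a(\xi_iu_n)$. Summing over $i$ and using \eqref{sum}, we obtain
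\[
(N+1)a(u_n)+t^2\big(a(u_n)+(p-2)S\big)\ge(N+1)\sigma+(p-1)\sigma t^2-C'|t|^3 .
\]
Let $n\to\infty$, cancel $(N+1)\sigma$, divide by $t^2$ and let $t\to0$. This gives $\sigma+(p-2)S\ge(p-1)\sigma$, which is the claim.

Now $S+\delta\|u_n\|_2^2\le Q(u_n)+\delta\|u_n\|_2^2=a(u_n)\to\sigma\le S$. Hence $\|u_n\|_2\to0$ and $Q(u_n)\to S$. Take $v_n=\rho u_n/\|u_n\|_2$. Since $Q\le R$, the map $u\mapsto\rho u/\|u\|_2$ sends a path from $v$ to $u_n$ in $\mathcal C$ to a path from $v$ to $v_n$ in $M\cap\{Q<q\}$.
\end{proof}

\section{The second solution}

\begin{proof}[Proof of (b)]
\emph{Step 1: good paths.} Let $0<2\eps<c-m$, and take a path in $\Gamma$ on which $E<c+\eps$. By \eqref{u0} and \eqref{small}, it starts in $\{A\ge B\}$ and ends in $\{A<B\}$. Stop it at the first point $v$ where $A=B$. Up to that point $A\ge B$, so $A\le NE<N(c+\eps)$. In particular
\[
Q(v)^{N/2}=A(v)<N(c+\eps).
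\]
By Lemma \ref{descent}, we can continue from $v$ to a point of negative energy while keeping $Q^{N/2}<N(c+\eps)$. By \eqref{f}, $E<c+\eps$ on this second part too. Taking absolute values, we obtain a path in $\Gamma$ whose image $P_\eps$ consists of nonnegative functions with
\begin{equation}\label{good}
E<c+\eps\qquad\text{and}\qquad\min\{A,Q^{N/2}\}<N(c+\eps).
\end{equation}

\emph{Step 2: a bounded Palais--Smale sequence.} Both ends of this path have energy less than $c-2\eps$. So the hypothesis of (F3) must fail for $P=P_\eps$, as otherwise some path in $\Gamma$ would lie in $\{E\le c-\eps\}$. Taking $\eps=\eps_n\to0$, we find $u_n\in M$ and $\nu_n\in\R$ with
\[
E(u_n)\to c,\qquad E'(u_n)-\nu_nu_n\to0\ \text{ in }H^{-1},\qquad
\dist_{H^1_0}(u_n,P_{\eps_n})\to0 .
\]
We claim that, along a subsequence,
\begin{equation}\label{bound}
A(u_n)\le Nc+o(1).
\end{equation}
By H\"older's inequality, $\|\cdot\|_p$ is bounded away from zero on $M$. So \eqref{good} and the triangle inequality show that, along a subsequence, either \eqref{bound} holds or $Q(u_n)\le q+o(1)$, where $q=(Nc)^{2/N}$. In the second case,
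\[
\max f_q=c\le f_{q+o(1)}(\|u_n\|_p)+o(1).
\]
Hence $\|u_n\|_p$ is bounded, and then \eqref{f} forces $\|u_n\|_p^p\to Nc$. Thus $A(u_n)=Q(u_n)\|u_n\|_p^2\le Nc+o(1)$, and \eqref{bound} holds again.

\emph{Step 3: convergence.} Since $u_n$ is bounded, we can test with $u_n$. By \eqref{id},
\[
\nu_n\rho^2=A(u_n)-B(u_n)+o(1)=p\big(c-A(u_n)/N\big)+o(1).
\]
By \eqref{bound}, we may assume that $\nu_n\to\lambda\ge0$, and that $u_n\to u$ weakly, in $L^2$ and a.e. Then $u\in M$, and $u\ge0$ because the elements of $P_{\eps_n}$ are nonnegative. Passing to the weak limit gives $-\Delta u=\lambda u+u^{p-1}$. By (F5), $u$ solves \eqref{P}.

Testing with $u$ gives $A(u)-B(u)=\lambda\rho^2=\lim\,(A(u_n)-B(u_n))$. By (F2), along a subsequence $A(u_n-u)$ and $B(u_n-u)$ have a common limit $\ell$, and
\[
c=E(u)+\ell/N .
\]
Suppose that $\ell>0$. Then $\ell\ge S\ell^{2/p}$ gives $\ell\ge K$. By (F2), \eqref{bound} and Lemma \ref{level},
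\[
A(u)\le Nc-K<Nm<K .
\]
So $E(u)\ge m$ by the definition of $m$. This gives $c\ge m+K/N$, contrary to Lemma \ref{level}. Hence $\ell=0$ and $E(u)=c\ge K/N>E(u_0)$.
\end{proof}

\section{Prescribed endpoints}

\begin{proof}[Proof of (c)]
Two nonnegative functions $w,v\in M$ are joined in $M$ by the classical path
\[
g_t=\big((1-t)w^2+tv^2\big)^{1/2}=\big|\sqrt{1-t}\,w+\mathrm i\sqrt t\,v\big|,\qquad0\le t\le1 .
\]
By (F4) and the superadditivity of $s\mapsto s^{p/2}$,
\begin{equation}\label{sub}
E(g_t)\le E(\sqrt{1-t}\,w)+E(\sqrt t\,v).
\end{equation}

Fix a sequence $v_n\in M$ with $Q(v_n)\to S$ and $\|v_n\|_p\to\infty$, as in Lemma \ref{descent}. Suppose that $E(w)<0$, and take $v=|v_n|$. Choose $\tau\in(0,1)$ such that $E(\sqrt{1-t}\,w)\le\frac12E(w)$ for $t\le\tau$. For these $t$, \eqref{sub} and \eqref{f} give
\[
E(g_t)\le\tfrac12E(w)+\tfrac1NQ(v_n)^{N/2}<K/N
\]
when $n$ is large. For $t\in[\tau,1]$, the right side of \eqref{sub} tends to $-\infty$ uniformly as $n\to\infty$. So $w$ is joined to $|v_n|$ in $M\cap\{E<K/N\}$ for all large $n$. Consequently any two nonnegative functions in $M$ of negative energy are joined in this set.

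Next, $A(u_0)\le Nm\le N\lambda_1\rho^2/2$ and $A(\rho\phi)=\rho^2A(\phi)$. By \eqref{sub}, $u_0$ and $\rho\phi$ are also joined in $M\cap\{E<K/N\}$ when $\rho$ is small.

Paths in $\Gamma$ may be replaced by their absolute values, and $c\ge K/N$. So attaching these connecting paths does not change the minimax value.
\end{proof}

\end{document}
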